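\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\head}[1]{\bigskip\noindent{\bf\em #1.--}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Absolutely Stable Time Crystals in Kicked Ising and Potts Magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a ferromagnet with a static energy function, coupled to one heat bath and driven only by uniform noisy kicks, can be a discrete time crystal (DTC) of infinite lifetime. We start from the kicked Ising model of Gambetta \emph{et al.} and its $q$-state Potts analogue. Arbitrarily weak and arbitrarily dilute static impurities produce a DTC phase of period $q$, for every $q\ge2$, every dimension $d\ge2$ and every driving period. In two dimensions an arbitrarily weak translation-invariant interaction can replace the impurities. The order survives low positive temperatures, biased and correlated kick errors, and all small local perturbations of the rates, even aperiodic ones. Its lifetime in a finite system is at least exponential in the linear size. For fast driving of the impurity model, we determine the critical kick error up to a constant factor. The mechanism is a ratchet that turns the kicks into directed motion of domain walls.
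\end{abstract}

\maketitle

\noindent{\bf\em Introduction.--}
A discrete time crystal (DTC) responds to a periodic drive with a longer period, and keeps the phase of this response forever in the thermodynamic limit~\cite{Zaletel}. Thermal noise tends to erase that phase. Gambetta \emph{et al.}~\cite{Gambetta} proposed a simple way to retain it: let a two-dimensional Ising magnet relax for a time $\tau$, invert its spins imperfectly, and repeat. Their simulations, with relaxation at zero temperature, indicate a period-doubled phase that ends at an Ising-like transition. They expected Potts models to give longer periods.

This expectation meets a known obstacle. Bennett \emph{et al.}~\cite{Bennett} argued that periods larger than two are generically only metastable in isotropic systems, because no symmetry stops one temporal phase from invading another. Their remedy was the anisotropic error correction of Toom's cellular automaton~\cite{Toom}.

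The strongest subsequent constructions therefore make a physical system simulate an automaton. Machado \emph{et al.}~\cite{Machado} used two layers of Langevin oscillators, with interactions switched in a four-step cycle. They gave numerical evidence that the errors satisfy the hypothesis of Toom's theorem. The resulting DTC is \emph{absolutely stable}: it withstands even perturbations that break the periodicity of the drive. Stahl, Lake and Khemani~\cite{Stahl} showed that thermal spin dynamics can simulate any probabilistic automaton with controlled error. They use either a suitably designed time-periodic Hamiltonian or a static one coupled to two baths, and their examples include a robust two-temperature Ising bilayer.

Here we show that switched interactions, auxiliary layers and a second bath are all unnecessary. We keep the protocol of Ref.~\cite{Gambetta} and change only the static energy, by an arbitrarily small amount. One modified bond and one local field in each arbitrarily large unit cell suffice. We prove absolute stability for every response period, so the Potts DTCs anticipated in Ref.~\cite{Gambetta} exist arbitrarily close to the uniform Potts model.

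Ratchet motion of domain walls is familiar from patterned magnetic films~\cite{Ratchet}. Our new step is to show that weak static terms and global kicks erode domains at linear speed, whatever colours they contain. To pass from erosion to stability we adapt the block method of Refs.~\cite{BG,Gray,CL} and Toom's contour argument in the form of Refs.~\cite{BS,Gacs}. We include the proofs of these steps.

\head{Model and dynamical protocol}
Each site $x$ of $\Z^d$, or of a torus of side $L$, carries a colour $\sigma_x\in\Z_q$. We call $x+e_1,\dots,x+e_d$ the \emph{forward} neighbours of $x$, and $\Sigma x=\sum_i x_i$ its \emph{level}. All distances are taken in the maximum norm. We consider two families of energies.

\emph{Family I} consists of the nearest-neighbour models
\begin{equation}\label{eq:I}
E=-\sum_{\langle x,y\rangle}J_{xy}\,\delta_{\sigma_x,\sigma_y}-\sum_x h_x\,\delta_{\sigma_x,0}
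\end{equation}
in $d\ge2$, with $|J_{xy}-1|\le1/(4d)$ and $0\le h_x\le1/2$. Put $f_x=\sum_i(J_{x,x+e_i}-J_{x,x-e_i})$. We require
\begin{equation}\label{eq:pawl}
f_x+h_x\ge0\ \ \text{for all }x,\qquad f_x-h_x\ge\Delta\ \ \text{on }\mathcal P.
\end{equation}
Here $\Delta>0$, and $\mathcal P$ is a set of sites, the \emph{pawls}, that meets every cube of some fixed side $k$. It need not be periodic.

For the simplest example take $\mathcal P=(k\Z)^d$ with $k\ge2$, and set
\begin{equation}\label{eq:example}
J_{x,x+e_1}=1+g,\qquad h_{x+e_1}=g\qquad(x\in\mathcal P).
\end{equation}
All other couplings equal $1$ and all other fields vanish. Then $\Delta=g$. Both the strength $0<g\le1/(4d)$ and the density $k^{-d}$ can be as small as we like. A second example has a uniform field $h_x=g$, with all $d$ forward bonds of each pawl equal to $1+g$. It has $\Delta=(d-1)g$.

\emph{Family II} is translation invariant, with $d=2$:
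\begin{equation}\label{eq:II}
E=-\sum_{\langle x,y\rangle}\delta_{\sigma_x,\sigma_y}
-g\sum_x\delta_{\sigma_{x+e_1},\sigma_{x+e_2}}\,(1+3\delta_{\sigma_x,0}).
\end{equation}
Here $0<g\le1/12$, and we set $\Delta=g$.

Each period has two steps.
\begin{enumerate}
\item For a time $\tau$, every site is updated at rate one at inverse temperature $\beta\le\infty$. The update follows either the heat-bath rule or the Metropolis rule with a uniformly proposed different colour.
\item All spins are kicked, $\sigma_x\to\sigma_x+1 \pmod q$.
\end{enumerate}

We allow two kinds of imperfection. First, there is a random set $\mathcal E$ of (site, kick) pairs at which the spin takes an arbitrary value. This set is independent of the bath and satisfies
\begin{equation}\label{eq:errors}
\PP(A\subset\mathcal E)\le\varepsilon^{|A|}\quad\text{for every finite }A.
\end{equation}
Second, the transition rates at each site may be changed by amounts whose absolute values sum to at most $\eta$. The changes may depend on position, on time, and on the spins within a fixed range $r\ge1$. They need not respect detailed balance, any symmetry, or the period of the drive. The total noise strength is
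\begin{equation}
\nu=\varepsilon/\tau+\eta+q\,e^{-\beta\Delta}.
\end{equation}

We call the imperfections \emph{regular} if the rates are $\tau$-periodic, errors occur independently with probability $\varepsilon$, and their outcomes are drawn independently by a fixed rule of range $r$. One period is then described by a Markov operator $\mathcal F_\tau$.

A \emph{reset} error draws a uniformly random colour. The model of Ref.~\cite{Gambetta} is the case $q=d=2$, $g=\eta=0$, $\beta=\infty$, with independent reset errors. Its inversion probability is $1-\varepsilon/2$.

\head{DTC state and phase transition}
We describe the order in the rotating frame,
\begin{equation}
s_x(t)=\sigma_x(t)-\lfloor t/\tau\rfloor \pmod q,
\end{equation}
where a perfect kick does nothing.

\stmt{Theorem}
{\em Consider family I with any $q\ge2$ and $\tau>0$, or family II with $q=2$ and any $\tau>0$, or family II with $q\ge3$, heat-bath updates and $e^\tau>1+2(q-1)\tau$. For every $\zeta\in(0,1/2)$ there are $\nu_0,c,C>0$ such that the following hold whenever $\nu\le\nu_0$ and the system starts with all spins equal to any colour $a$.

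(a) On $\Z^d$, $\PP[s_x(t)\ne a]\le\zeta$ for all $x$ and $t$.

(b) On the torus, $\PP[s_x(t)\ne a]\le\zeta+C(1+t)e^{-cL}$.

(c) On $\Z^d$ with regular imperfections, there are $q$ distinct probability measures with $\mathcal F_\tau\omega_a=\omega_{a+1}$, $a\in\Z_q$. On any finite set $A$, the law of $\sigma(n\tau)$ is within $C|A|e^{-cn}$ of $\omega_{a+n}$ in total variation.

In family I one can take $\nu_0=c_0(1+\tau)^{-d-1}$, where $c_0$ depends only on $d,q,k,r$ and $\zeta$.}
\medskip

Part (a) gives, at every site and for every $n$,
\begin{equation}
\mathrm{Re}\,\big\langle e^{2\pi i[\sigma_x(n\tau)-n-a]/q}\big\rangle\ge1-2\zeta .
\end{equation}
For $q=2$ this bounds the time-staggered magnetization of Ref.~\cite{Gambetta} away from zero.

There is also a disordered phase. Take $\eta=0$ and independent reset errors. Run two copies from arbitrary initial states with the same clocks and random numbers. Let $\rho(t)$ be the supremum over sites of the probability that they disagree. A thermal update can create a disagreement only if the copies disagree at one of the $z_0$ interacting sites, where $z_0=2d$ in family I and $z_0=6$ in family II. A reset removes a disagreement. Gronwall's inequality gives
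\begin{equation}
\rho(n\tau)\le\big[(1-\varepsilon)e^{z_0\tau}\big]^n .
\end{equation}
For $\varepsilon>1-e^{-z_0\tau}$, all initial states therefore approach one state of period $\tau$.

Together with the theorem, this proves that a phase transition occurs. Let $\varepsilon_c$ be the infimum of the reset probabilities at which the initial state is forgotten. In family I, for $\tau\le1$ and $\beta\Delta$ above a constant independent of $\tau$,
\begin{equation}
2^{-d-2}c_0\,\tau\le\varepsilon_c\le2d\,\tau .
\end{equation}
The next two sections prove the theorem.

\head{Ratchet motion of domain walls}
Fix a colour $a$ of the rotating frame. A time is \emph{favourable} if $a+\lfloor t/\tau\rfloor\equiv0 \pmod q$, so that $a$ is the laboratory colour $0$. One period in every $q$ is favourable.

Given a set $S$ of sites, we define when a site $x$ is \emph{guarded} and when it is \emph{healable}. The definitions are chosen so that, for $S=\{y:s_y=a\}$,
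\begin{align}
&\text{a guarded $x\in S$ leaves $S$ at rate}\le\nu,\label{eq:A}\\
&\text{a healable $x\notin S$ enters $S$ at rate}\ge w-\nu.\label{eq:B}
\end{align}
Here $w=1/q$ in family I and $w=1$ in family II.

In family I, $x$ is guarded if at least $d+1$ of its neighbours lie in $S$, or if it is a pawl and all its forward neighbours lie in $S$. In the first case, the energy advantage of $a$ over any other colour is at least
\[
(d+1)\Big(1-\frac1{4d}\Big)-(d-1)\Big(1+\frac1{4d}\Big)-\frac12=1\ge\Delta .
\]
In the second case it is at least $f_x-h_x\ge\Delta$. This gives Eq.~\eqref{eq:A}. The site is healable if the time is favourable and all its forward neighbours lie in $S$. The advantage is then at least $f_x+h_x\ge0$. So $a$ minimizes the local energy, and either update rule selects it with probability at least $1/q$. This gives Eq.~\eqref{eq:B}.

In family II, guarded and healable mean the same thing. Either three or more neighbours of $x$ lie in $S$, or both forward neighbours do and one of the following holds: the time is favourable, or both sites $x\pm(e_1-e_2)$ lie in $S$.

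To check Eqs.~\eqref{eq:A} and \eqref{eq:B}, note that the $g$ terms of Eq.~\eqref{eq:II} vary by at most $11g$ with $\sigma_x$. Hence $a$ beats any colour held by fewer neighbours by at least $1-11g\ge g$. The only other competitor is a colour $a'$ held by both backward neighbours. In laboratory colours, the advantage of $a$ over $a'$ is
\[
3g(\delta_{a,0}-\delta_{a',0})+g(n_a-n_{a'})(1+3\delta_{a',0}),
\]
where $n_a$ and $n_{a'}$ count these colours at $x\pm(e_1-e_2)$. This is at least $g$ if $a=0$, and at least $2g$ if $n_a=2$. So $a$ is the unique minimizer, with gap at least $\Delta$. Both bounds follow for heat-bath updates, and for Metropolis updates when $q=2$.

We now bound the dynamics, which need not be monotone, by a monotone process. Give each site a Poisson clock of rate $2$, and give each ring a uniform mark $u\in(0,1)$. At a ring, each transition occurs with probability half its rate. Order the outcomes so that the smallest marks produce colour $a$. Define
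\begin{equation}
p_t(x,S)=\begin{cases}
1,& x\in S\text{ guarded},\\
1/2,& x\in S\text{ not guarded},\\
w/2,& x\notin S\text{ healable},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
This function is increasing in $S$. The total rate at a site is at most $1+\eta$, so by Eqs.~\eqref{eq:A} and \eqref{eq:B} the outcome is $a$ whenever $u\le p_t(x,S)-\nu$.

A \emph{fault} is a kick error, or a ring with $u\in(p-\nu,p]$ for some $p\in\{w/2,1/2,1\}$. Faulty rings occur at rate at most $6\nu$. Define a set $G_t$ of \emph{good} sites, initially the whole lattice, as follows. A fault makes its site bad. After any other ring, $x$ is good exactly when $u\le p_t(x,G_{t-})$. Every update preserves the inclusion
\begin{equation}\label{eq:dom}
G_t\subset\{x:s_x(t)=a\}.
\end{equation}
The \emph{fault-free process} $G^0_t$ applies the rule $u\le p_t(x,G^0_{t-})$ at every ring and ignores kick errors. It is monotone in its initial set. Let $\theta=q\tau\lceil1/\tau\rceil$.

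\stmt{Lemma 1}
{\em (i) If $G^0_0$ contains a half-space $\{x:x_i\le m\}$, then so does $G^0_t$ for all $t$.

(ii) There are $K\ge e$ and $\gamma>0$ such that, if $G_0^0=\{x:\Sigma x\ge m\}$, then
\begin{equation}\label{eq:erosion}
\PP(x\notin G^0_t)\le K^{n+1}e^{-\gamma t}
\end{equation}
for all $n\ge0$, all $x$ with $\Sigma x\ge m-n$, and all $t\in\theta\N$. In family I, $K$ and $\gamma$ depend only on $d,q,k$.}
\medskip

\noindent\emph{Proof.} If a good set guards each of its own sites, it stays good forever. In a coordinate half-space every site has at least $2d-1\ge d+1$ neighbours inside. This proves (i). For (ii) we may take $m=0$.

\emph{Family I.} An orthant $\pi+\N^d$ whose apex $\pi$ is a pawl guards itself. Indeed, the apex has all its forward neighbours inside, and every other site has $d$ forward neighbours and at least one backward neighbour inside. Progress up to a pawl is therefore never undone.

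For each $x$ choose a pawl $\pi(x)\in x-\{0,\dots,k-1\}^d$. Let $U_x$ be the part of $\pi(x)+\N^d$ at levels at most $\Sigma x$, and let $W_x$ be the part at level $\Sigma x+1$. Each has at most $V=(dk)^d$ sites, and
\begin{equation}\label{eq:orthant}
\pi(x)+\N^d=U_x\cup\bigcup_{y\in W_x}(y+\N^d).
\end{equation}

The interval $[0,t]$ contains $M\ge t/(2q)$ disjoint \emph{windows}, each of length at most $2q$ and each containing at least one unit of favourable time. For $\tau\le1$, use consecutive intervals of length $\theta$. For $\tau>1$, use $\lfloor\tau\rfloor$ unit intervals inside each favourable period.

Fix an ordering of $U_x$ by non-increasing level. A window \emph{succeeds for $x$} if each site of $U_x$ rings exactly once in it, in this order, at a favourable time and with $u\le w/2$. The probability of success is at least
\[
p_*=e^{-4qV}w^V/V!\,.
\]
Suppose the orthants $y+\N^d$, $y\in W_x$, are permanently good. A successful window then heals the sites of $U_x$ one after another. By Eq.~\eqref{eq:orthant}, the orthant $\pi(x)+\N^d\supset x+\N^d$ becomes permanently good.

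Accordingly, declare all sites with $\Sigma x\ge dk$ \emph{secured} at time zero; their orthants $\pi(x)+\N^d$ are good from the start. Declare any other $x$ secured once a window succeeds for it after all of $W_x$ has been secured. Secured sites have permanently good orthants.

Suppose $x$ is unsecured after window $M$, and trace the windows backwards. If a window failed for the current site, stay there. If it succeeded, move to a site of the corresponding set $W$ that was unsecured before that window. Each move raises the level by one, so there are at most $n+dk$ moves. Different windows are independent. With $\lambda=p_*/(2V)<1$, a sum over paths gives
\begin{align*}
\PP(x\notin G_t^0)&\le\sum_{l\le n+dk}\binom Ml V^l(1-p_*)^{M-l}\\
&\le\lambda^{-n-dk}(1-p_*+V\lambda)^M\\
&\le\lambda^{-n-dk}\,e^{-p_*t/(4q)} .
\end{align*}
This is Eq.~\eqref{eq:erosion} with $K=\lambda^{-dk}$.

\emph{Family II.} In law, $G^0$ is the process in which each site rings at rate one and then becomes good exactly if it is guarded. We drop the three-neighbour clause, which can only shrink the good set. All levels $\ge0$ still remain good.

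Each lower level is a copy of $\Z$. At a ring, a site with a bad forward neighbour becomes bad; call this an \emph{immigration}. Apart from immigrations, a ring at a favourable time makes the site good. A ring at any other time makes it bad exactly if at least one of its two neighbours in the level is bad. This rule is additive: the bad set is the union of the descendants of the initial bad sites and of the immigrants.

Let $\mathcal M(s,t)$ be the mean number of descendants at time $t$ of one bad site at time $s$. It is submultiplicative over consecutive intervals. A favourable period contributes the factor $e^{-\tau}$.

Over an unfavourable stretch of length $t'$, the factor is at most $1+2t'$, because each end of the bad set advances at rate at most one. The factor is also strictly less than $e^{t'}$. To see this, note that the drift of the size of a bad set $X$ is $|(X+1)\cup(X-1)|-|X|\le|X|$. The inequality is strict when $X$ contains two sites at distance two, which has positive probability at every positive time.

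Under either hypothesis of the theorem, a favourable period followed by $q-1$ unfavourable ones thus has a factor less than one. Hence $\mathcal M(s,t)\le A_0e^{-2\gamma(t-s)}$ for some $A_0\ge e$ and $\gamma>0$.

Let $\rho_n(t)$ be the density of bad sites at level $-n$. Immigrations there occur at rate at most $2\rho_{n-1}$ per site, and their descendants depend only on later rings. By translation invariance along the level,
\[
\rho_n(t)\le\mathcal M(0,t)+2\int_0^t\rho_{n-1}(s)\,\mathcal M(s,t)\,ds .
\]
Since $\rho_0=0$, induction gives $\rho_n(t)\le K^ne^{-\gamma t}$ with $K=A_0(1+2/\gamma)$. \hfill$\square$

\head{Stability of the DTC phase}
By Lemma 1, a minority droplet is confined to a simplex with $d$ fixed faces and one face that moves inwards at linear speed. This is the geometry of Toom's rule. We now make the correspondence precise by coarse graining.

Choose a large multiple $t_*$ of $\theta$ and put
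\[
\alpha=\frac{\gamma}{4d\ln K},\quad b=\lfloor\alpha t_*\rfloor,\quad R=\Big\lceil\frac{4\cdot3^de^2}{\alpha}\Big\rceil .
\]
The integer $R$ does not depend on $t_*$, and we assume $b\ge\max(R+1,r)$. Divide each axis into intervals of length $b$ or $b+1$. This is also possible on every large torus; small tori are absorbed in the constant $C$. Label the resulting blocks $Q_y$, and let $x_y$ be the lowest corner of $Q_y$. Let $\Lambda_y$ be the union of the blocks $Q_{y'}$ with $\|y'-y\|\le R$.

Call the space-time point $(y,j)$, $j\ge1$, \emph{faulty} if one of the following occurs during $((j-1)t_*,jt_*]$.
\begin{enumerate}
\item[F1.] There is a fault in $\Lambda_y$.
\item[F2.] A chain of rings in $\Lambda_y$, at increasing times and with steps of length at most one, leads from the inner boundary of $\Lambda_y$ to $Q_y$.
\item[F3.] The fault-free process in $\Lambda_y$ ends with a bad site in $Q_y$, when it starts from the good set $\{x\in\Lambda_y:\Sigma(x-x_y)\ge2db\}$ and the exterior is kept bad.
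\end{enumerate}
Let $F$ be the set of faulty points.

A chain in F2 contains at least $Rb$ rings. So F2 has probability at most $|Q_y|(2\cdot3^dt_*)^{Rb}/(Rb)!\le|Q_y|e^{-t_*}$. Without such a chain, the exterior of $\Lambda_y$ does not influence $Q_y$ during the interval. Equation~\eqref{eq:erosion} with $n=2db$ then controls F3. The probability that a point is faulty is therefore at most
\begin{equation}\label{eq:p1}
p_1=(b+1)^d\Big[e^{-t_*}+Ke^{-\gamma t_*/2}+7\nu t_*(2R+1)^d\Big].
\end{equation}
These bounds multiply for disjoint space-time boxes, by Eq.~\eqref{eq:errors} and the independence of the clocks. Each box meets at most $(4R+1)^d$ boxes, so
\begin{equation}\label{eq:sparse}
\PP(A\subset F)\le\kappa^{|A|},\qquad\kappa=p_1^{1/(4R+1)^d}.
\end{equation}
We can make $\kappa$ as small as we wish by taking first $t_*$ large and then $\nu$ small. In family I we can choose $t_*\le\text{const}\times(1+\tau)$, because $\theta\le q(1+\tau)$. Equation~\eqref{eq:p1} then gives the stated form of $\nu_0$.

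Let $B$ be the set of points $(y,j)$, $j\ge1$, that are faulty or have $Q_y\not\subset G_{jt_*}$. Every $v=(y,j)\in B\setminus F$ has \emph{parents} $\phi_0(v),\dots,\phi_d(v)\in B$. Each has the form $(y',j-1)$ with $\|y'-y\|\le R$, and
\begin{equation}\label{eq:parents}
\Sigma(y'-y)\ge1\ \text{ for }\phi_0,\qquad y'_i\le y_i\ \text{ for }\phi_i,\ i\ge1.
\end{equation}
Indeed, if $\phi_i$ did not exist for some $i\ge1$, Lemma 1(i) and the absence of F1 and F2 would keep $Q_y$ good. For $\phi_0$, note that $x\in Q_{y'}\subset\Lambda_y$ implies $(x-x_y)_i<b(y'_i-y_i+2)$. The initial set in F3 thus lies in blocks with $\Sigma(y'-y)\ge1$. If these were all good, $Q_y$ would end good by monotonicity. In particular, every point of $B$ with $j=1$ is faulty.

The argument used for $i\ge1$ also gives the following fact.
\begin{quote}
$(*)$ If $Q_y$ contains a bad site at some time in $[(j-1)t_*,jt_*]$, then $(y,j)$ is within distance $R$ of $B$.
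\end{quote}
Call two space-time points \emph{close} if their distance is at most $D=2R+1$.

\stmt{Lemma 2}
{\em There is an integer $C_0=C_0(d,R)$ with the following property. Let $v,v'\in B$ be equal, or joined by a chain of close points of $B$. Then $v$ and $v'$ lie in a connected graph, with edges between close points, that contains $N\ge1$ distinct faulty points and has at most $C_0(N-1)$ edges. If $v=v'$, no vertex need be later than $v$.}
\medskip

\noindent\emph{Proof.} Define linear functions
\[
\ell_0=(d+1)\Sigma y+dj,\qquad \ell_i=-(d+1)y_i-j\quad(i\ge1).
\]
They sum to zero, and Eq.~\eqref{eq:parents} gives $\ell_i(\phi_i(v))\ge\ell_i(v)+1$.

The \emph{span} of a tuple $\mathbf v=(v_0,\dots,v_d)$ is $\mathcal S(\mathbf v)=\sum_i\ell_i(v_i)$. It vanishes if all entries coincide. If all entries come from one close pair, it is at most some integer $C_1(d,R)$. Set $C_0=C_1+1$.

Call $X\subset B$ \emph{explained} if, for every tuple $\mathbf v$ in $X$, there is a connected graph in $X$ with close edges that contains the entries of $\mathbf v$ and some $N\ge1$ distinct faulty points, and has at most $C_0(N-1)-\mathcal S(\mathbf v)$ edges. A single faulty point is explained.

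\emph{Gluing.} A union of disjoint explained sets that are connected to one another through close pairs is explained. To prove this, take a tuple $\mathbf v$ in the union. Choose a finite tree whose nodes are some of the sets, $X_1,\dots,X_l$, and whose links are close pairs. Choose it so that every entry lies in a node and every leaf contains an entry.

Give each node a tuple. Its $i$th entry is $v_i$ if the node contains $v_i$. Otherwise it is the node's endpoint of the first link on the way to $v_i$. Give each link the tuple whose $i$th entry is its endpoint on the side of $v_i$.

For fixed $i$, the $i$th entries of all these tuples consist of $v_i$ and both endpoints of every link. Since $\sum_i\ell_i=0$, the spans of all nodes and links add up to $\mathcal S(\mathbf v)$. Each side of a link contains some $v_i$, so each endpoint of a link is an entry of its node's tuple.

The graphs of the nodes and the $l-1$ links therefore form a connected graph. Let $N$ be the sum of the nodes' numbers of faulty points. The number of edges is at most
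\[
C_0(N-l)-\mathcal S(\mathbf v)+(C_1+1)(l-1)=C_0(N-1)-\mathcal S(\mathbf v).
\]

\emph{Induction on time.} Join each point of $B\setminus F$ to its parents. A \emph{$j$-cluster} is a connected component of the resulting graph on $B$, restricted to times at most $j$. We claim that all $j$-clusters are explained. A faulty point at time $j$ is a $j$-cluster by itself, and this covers $j=1$.

In any other $j$-cluster, the part before time $j$ is a union of $(j-1)$-clusters. They are connected through pairs of parents of a common point, and such pairs are close. By gluing, this part is explained. Given a tuple in the $j$-cluster, replace each entry $v_i$ at time $j$ by $\phi_i(v_i)$. Each replacement costs one extra edge and raises the span by at least one. This proves the claim.

Finally, let $j$ be the latest time on the chain from $v$ to $v'$. By gluing, the union of the $j$-clusters that meet the chain is explained. The tuples $(v,v',\dots,v')$ and $(v',v,\dots,v)$ have opposite spans. Use one whose span is nonnegative. \hfill$\square$
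\medskip

The graph of Lemma 2 can be traversed by a walk from $v$ with $2C_0N$ close steps, pauses included. Mark the first visits to the $N$ faulty points. With $z=(2D+1)^{d+1}$, there are at most $C_2^N$ marked walks, where $C_2=(2z)^{2C_0+1}$. Moreover $\|v-v'\|\le DC_0(N-1)$. For $C_2\kappa\le1/2$ and any $l\ge0$, Eq.~\eqref{eq:sparse} gives
\begin{multline}\label{eq:tail}
\PP(v\in B\text{ is joined in $B$ to distance at least }l)\\
\le2\,(C_2\kappa)^{1+l/(DC_0)} .
\end{multline}

\emph{Proof of (a).} Combine Eq.~\eqref{eq:dom}, fact $(*)$ and Eq.~\eqref{eq:tail} with $l=0$. We obtain $\PP[s_x(t)\ne a]\le2D^{d+1}C_2\kappa$, which is at most $\zeta$ for small $\kappa$.

\emph{Proof of (b).} Lift the torus periodically to $\Z^d$. Lemma 2 still applies, and Eq.~\eqref{eq:sparse} holds for sets whose points have distinct projections. Let $L'$ be the number of blocks per side, and let $H$ be the largest integer with $DH<L'$. A walk of at most $H$ steps never visits two different lifts of one point. Graphs with $2C_0N\le H$ therefore contribute at most $\zeta$, as in (a).

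If $2C_0N>H$, cut the walk into at most $4C_0N/H$ pieces of at most $H$ steps. Some piece contains at least $H/(4C_0)$ distinct faulty points. We sum over its starting point, shape and marks. The probability that such a piece exists by block time $j$ is at most
\[
j\,L'^d\,(2z)^{H+1}\kappa^{H/(4C_0)} .
\]
For small $\kappa$ this is at most $Cje^{-cL}$. Only times $j\le t/t_*+R+1$ are relevant, which proves (b).

\emph{Proof of (c).} Extend the clocks, the errors and their random outcomes to negative times. Let $s^{(n)}$ start at time $-n\tau$ from the uniform rotating colour $a$, using the same randomness for all $n$. For $n'>n$, start $G$ from the full lattice at a multiple of $t_*$ before $-n'\tau$. Both $s^{(n)}$ and $s^{(n')}$ satisfy Eq.~\eqref{eq:dom}, so they can disagree only at bad sites.

A disagreement just after an update requires one within distance $r$ just before it. A disagreement at $x$ at time zero thus traces back to time $-n\tau$ along a path of bad sites, with steps at most $r\le b$. By $(*)$, this path yields a chain of close points of $B$. The chain starts within distance $R$ of the block of $x$ at time zero, and extends over at least $n\tau/t_*-2R-2$ block times. Equation~\eqref{eq:tail} gives
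\[
\PP\big[s^{(n)}_x(0)\ne s^{(n')}_x(0)\big]\le Ce^{-cn}
\]
uniformly in $x$ and $n'$.

The law of $s^{(n)}(0)$ is $\mathcal F_\tau^n$ applied to the uniform laboratory state $a-n$. It therefore converges at the stated rate to a limit, which we call $\omega_a$. The dynamics has bounded rates and finite range, so $\mathcal F_\tau$ is weakly continuous. Applying it once more gives $\mathcal F_\tau\omega_a=\omega_{a+1}$. These measures are distinct because $\omega_a(\sigma_x=a)\ge1-\zeta>1/2$. This completes the proof of the theorem.

\head{Non-equilibrium origin of the stability}
Some modification of the Ising energy is necessary for the theorem to hold. With $g=0$ and perfect kicks, the dynamics in the rotating frame is equilibrium Glauber dynamics. At any finite $\beta$, add a weak field that changes sign at each kick. This is an admissible perturbation with arbitrarily small $\eta$. In the rotating frame the field is constant, so the Gibbs state is unique and the dynamics forgets its initial condition~\cite{Liggett}. Part (a) then fails for one of the two initial states.

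For $g>0$ the kick is no longer a symmetry of the energy, and it does work on the spins. In Eq.~\eqref{eq:example}, the field carries a wall across the strengthened bond during one period in $q$. The pawl prevents its return during the other periods. Every colour takes its turn, so all $q$ phases are protected at once.

Equilibrium phase coexistence is not even required. For $q=2$, our second example in family I is a ferromagnet in a uniform nonzero field. It has a unique Gibbs state at every positive temperature, yet the kicked system has two stable phases.

\head{Conclusions}
We have proved that thermal relaxation and uniform kicks suffice for absolutely stable time-crystalline order of every period, in every dimension $d\ge2$. The energy can be a nearest-neighbour one, arbitrarily close to the uniform Ising or Potts model. The order is approached exponentially fast, lasts at least exponentially long in finite samples, and is lost at a phase transition as the kick error grows.

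The temperature must be small compared with $\Delta$, and our thresholds deteriorate rapidly as the impurities become sparser. We have not proved order for the unmodified model of Ref.~\cite{Gambetta} under symmetric noise, and we have not determined critical exponents. A natural next question is whether the ratchet still protects the DTC when $\Delta$ is much smaller than the temperature.

\end{document}
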